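# Position-Independent Scaling in Anisotropic and Inhomogeneous Turbulent Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the scaling exponents of the SO(3) components of structure functions do not depend on position, for a passive scalar in a Kraichnan channel flow whose velocity ensemble is itself inhomogeneous, anisotropic and sheared. The result is nonperturbative. It holds at every order $N$, in every sector $(j,m)$ and for every roughness $0<\xi<2$. Each component has a complete small-scale expansion, with exponents in a discrete set fixed by $\xi$ and $N$ and with amplitudes analytic in position. Its leading exponent can therefore change only at isolated heights. At second order and Kolmogorov roughness we find the exponent $2/3$ for $j=0$, and exhibit flows with exponents $4/3$ for $(2,\pm1)$ and $2$ for $(2,\pm2)$.

---

Theories of small-scale turbulence are usually formulated without walls, mean shear or preferred directions, while most data come from flows that have all three. Arad, Biferale, Mazzitelli and Procaccia [1] addressed this gap by projecting the velocity structure functions of a simulated channel flow on the sectors $(j,m)$ of SO(3) [2]. They found that the exponent of a sector was about the same at the center of the channel and at a quarter of its height. Their evidence concerned $j=0,2$ and orders up to six. Such a finding can be tested on more data, or it can be derived from equations of motion. This Letter takes the second route, for a passive scalar in a wall-bounded version of Kraichnan's model [3]. Its main conclusion is that position independence is a theorem in this model, at all orders and in all sectors. We make no claim about the Navier–Stokes velocity itself.

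We consider the channel $\Omega=\mathbb T^2\times(-1,1)$, with streamwise, spanwise and wall-normal directions $e_1,e_2,e_3$ and height $z$. The scalar vanishes on the walls and obeys, in the Stratonovich sense,

$$\partial_t\theta+(U+v)\cdot\nabla\theta=\kappa\Delta\theta-\lambda\theta+\bar f+f .\tag{1}$$

The damping $\lambda>0$ ensures a steady state. The fields $v$ and $f$ are independent, centered, Gaussian and white in time, with covariances $2C^{ab}(x,x')\delta(t-t')$ and $\Phi(x,x')\delta(t-t')$. Both $U$ and $v$ are divergence free and vanish on the walls. The functions $U$, $\bar f$, $\Phi$ are bounded and real-analytic. The covariance $C$ is bounded and continuous, and near the diagonal

$$C=A(x,x')-|x-x'|^{\xi-2}B(x,x'),\qquad |x-x'|^{\xi-2}B=D(x)\,d(x-x')+O(|x-x'|^{\xi+1}),\tag{2}$$

$$d_{ab}(r)=|r|^\xi\left[(1+\tfrac\xi2)\delta_{ab}-\tfrac\xi2\,\hat r_a\hat r_b\right].$$

Here $0<\xi<2$, the matrices $A,B$ are real-analytic, and $D(x)>0$. The eddy diffusivity $K(x)=C(x,x)$ is positive definite in the interior. We call such data *admissible*. Only the leading singularity of $C$ is isotropic, and even its strength depends on position.

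An example with no-slip walls is $v=\nabla\times[(1-z^2)^2w]$. Let $w$ have independent components with covariance $|r|^\nu K_\nu(|r|)$, $\nu=1+\xi/2$, summed over horizontal periods ($K_\nu$ is the Bessel function). Near $r=0$ this covariance is $g_1(r^2)+|r|^{2+\xi}g_2(r^2)$ plus analytic image terms, with $g_1,g_2$ entire and $g_2(0)>0$. Differentiation gives (2) with $D\propto(1-z^2)^4$. Any analytic mean profile that vanishes on the walls may be added.

The steady correlations $F_N^\kappa=\langle\theta(x_1)\cdots\theta(x_N)\rangle$ are the unique solutions in $H^1_0(\Omega^N)$ of the Hopf equations [4]

$$(\mathcal L_N-\kappa\Delta)F^\kappa_N=h_N,\qquad \mathcal L_N=-\sum_{i,j}\nabla_i\cdot C(x_i,x_j)\nabla_j+\sum_iU(x_i)\cdot\nabla_i+N\lambda,\tag{3}$$

$$h_N=\sum_{i<j}\Phi(x_i,x_j)F^\kappa_{N-2}+\sum_i\bar f(x_i)F^\kappa_{N-1}.$$

The lower correlations are evaluated at the remaining points, and $F_0=1$. The maximum principle gives $\|F_N^\kappa\|_\infty\le\|h_N\|_\infty/(N\lambda)$. Hence all the $F_N^\kappa$ have weak-* limits $F_N$ along a subsequence $\kappa\to0$. Our results hold for every such subsequence.

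Work since [1] has tested the SO(3) picture in further simulations and experiments [5], reviewed in [6]. In the homogeneous Kraichnan model, anomalous scaling comes from zero modes [7]. Their exponents are known in all sectors at second order [8], and perturbatively at higher orders [9]. Mellin transforms and towers of modes spaced by $2-\xi$ appear in the theory of slow modes [10]. Existence and upper bounds at $\kappa=0$ were proved in [11]. Anomalous scaling was recently proved for frozen, isotropic, self-similar flows of small Hurst exponent [12].

All of this theory assumes a homogeneous velocity ensemble. The closest work on inhomogeneity is that of Martins Afonso and Sbragaglia [13], who solved for the two-point function with inhomogeneous *forcing* and homogeneous velocity. The related study [14] names two problems as open: higher orders, and velocity ensembles that are not translation invariant. We treat both together.

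Our observable is the scalar analogue of the one in [1]. Let $\theta_\ell$ be $\theta$ averaged with a smooth radial weight of radius $\ell$, and set

$$S^{(N)}(X,\mathbf R)=\lim_{\ell\to0}\lim_{\kappa\to0}\big\langle[\theta_\ell(X+\mathbf R)-\theta_\ell(X-\mathbf R)]^N\big\rangle=\sum_{j,m}S^{(N)}_{jm}(X,R)\,Y_{jm}(\hat R).\tag{4}$$

The existence of the limit $\ell\to0$ is part of the proof. The local exponent is

$$\zeta^{(N)}_{jm}(X)=\sup\{s:\ S^{(N)}_{jm}(X,R)=O(R^s)\text{ as }R\to0\}.$$

The first result is that these structure functions are superpositions of power laws, up to logarithms, taken from a list that does not depend on the flow.

**Theorem 1.** *For each $\xi$ and $N$ there is a set $E_N\subset\{\operatorname{Re}\sigma\ge0\}$, finite in every half-plane $\operatorname{Re}\sigma<s$, with the following property. For all admissible data and every $s\notin\operatorname{Re}E_N$,*

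$$S^{(N)}(X,\mathbf R)=\sum_{\sigma\in E_N,\ \operatorname{Re}\sigma<s}\ \sum_{k}a_{\sigma k}(X,\hat R)\,R^\sigma\ln^kR+O(R^s),\tag{5}$$

*locally uniformly in $X\in\Omega$. The sums over $k$ are finite. The amplitudes are real-analytic in $X$ and contain only harmonics with $j\le J(\sigma)$, where $J$ depends only on $\xi$ and $N$.*

Two mechanisms are at work. Random sweeping makes (3) elliptic in the center of mass, which forces analyticity in that variable. In the relative coordinates, position enters the leading operator only through the factor $D(X)$. The difficulty is that the operator degenerates whenever two points meet. The proof has five steps, and the analytic framework follows the theory of conical and edge singularities [15,16]. The symbol $\lesssim$ hides constants that are locally uniform in $X$.

*Step 1: the degenerate form.* Write $x_i=X+y_i$, with $y$ in the space $V=\{\sum y_i=0\}$ of dimension $n=3(N-1)$. Put $r=|y|$ and $\omega=y/r$. Gradients split as $\nabla_i=P/N+q_i$, where $P=\nabla_X$, $q=\nabla_y$ and $\sum q_i=0$. The homogeneous isotropic model has the quadratic form

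$$|q|_y^2=m_y(q,q)=-\sum_{i,j}\bar q_i\cdot d(y_i-y_j)q_j=c_\xi\int\Big|\Pi_k\sum_jq_je^{ik\cdot y_j}\Big|^2\frac{dk}{|k|^{3+\xi}},\tag{6}$$

where $\Pi_k$ projects on $k^\perp$ and $c_\xi>0$. Let $M=\nabla_y\cdot m_y\nabla_y$ be the corresponding operator. Let $\delta_i$ be the distance from $y_i$ to the nearest other point. Related bounds on $m_y$ were obtained by Hakulinen [11].

**Lemma 1.** *If the points are distinct and the vector field $g$ has $\xi/2$-Hölder constant $[g]$, then*

$$\Big|\sum_iq_i\cdot g(y_i)\Big|\lesssim[g]\,|q|_y,\qquad\delta_i^{\xi/2}|q_i|\lesssim|q|_y\lesssim r^{\xi/2}|q|.\tag{7}$$

*Proof.* The last bound is immediate. Join points that are closer than $\ell$, and call the connected components $\ell$-clusters. A cluster $G$ has diameter less than $N\ell$ and lies at distance at least $\ell$ from the other points. Put $Q=\sum_{i\in G}q_i$ and pick $y_G\in G$.

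Choose a cutoff $\eta$ equal to 1 within $\ell/4$ of $G$ and to 0 beyond $\ell/2$, with $|\nabla^l\eta|\lesssim\ell^{-l}$. The field $u=\frac12\nabla\times[\eta\,\bar Q\times(x-y_G)]$ is divergence free. It equals $\bar Q$ on $G$ and vanishes at the other points, and $\int|\hat u|^2|k|^{3+\xi}dk\lesssim|Q|^2\ell^{-\xi}$. Since $|Q|^2=\sum q_i\cdot u(y_i)$, Eq. (6) and the Cauchy–Schwarz inequality give

$$\ell^{\xi/2}|Q|\lesssim|q|_y .$$

A single point is a $\delta_i$-cluster, which proves the middle bound.

Now regard the $q_i$ as charges and increase $\ell$ from zero. Whenever $\ell$-clusters merge, move their charges to one point of the merged cluster. Each move changes $\sum q_i\cdot g(y_i)$ by $\lesssim[g]\ell^{\xi/2}|Q|\lesssim[g]|q|_y$. After at most $2N$ moves the total charge, which is zero, sits at one point. ∎

For a matrix kernel $\mathcal K(a,b)$ on $|a|,|b|\le R$, let $\|\mathcal K\|_R$ be the least common bound on three quantities:

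- $|\mathcal K|$;
- first differences in either argument, with step $h$, divided by $(|h|/R)^{\xi/2}$;
- mixed second differences, with steps $h,h'$, divided by $(|h||h'|/R^2)^{\xi/2}$.

Apply Lemma 1 in each argument. For $p_i=P/N+q_i$ and $r\le R$ this gives

$$\Big|\sum_{i,j}p_i\cdot\mathcal K(y_i,y_j)p_j'\Big|\lesssim\|\mathcal K\|_R\,\big(|P|+R^{-\xi/2}|q|_y\big)\big(|P'|+R^{-\xi/2}|q'|_y\big).\tag{8}$$

Taylor expansion of $A$ and $B$ writes $C(X+a,X+b)$ as a series of polynomials of degree $\beta=0,1,\dots$ and singular terms of degree $\beta=\xi,\xi+1,\dots$. The coefficients are holomorphic in $X$ near any real point. A term of degree $\beta$, or a remainder starting at degree $\beta$, has $\|\mathcal K\|_R\lesssim R^\beta$.

To check this, note that the norm is submultiplicative up to a constant. So it suffices to treat $\psi(a-b)$, with $\psi$ homogeneous of degree $\xi$ and smooth away from 0. Take $|h|\le|h'|$. If $\xi\le1$, then $\psi$ is $\xi$-Hölder and the mixed difference is $\lesssim|h|^\xi$. If $\xi>1$, then $\nabla\psi$ is $(\xi-1)$-Hölder and the mixed difference is $\lesssim|h||h'|^{\xi-1}$. Both are at most $(|h||h'|)^{\xi/2}$.

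A kernel of degree $\beta$ contributes operators that are homogeneous in $y$ of degree $\xi-2+\gamma$, as follows.

| Block | $\gamma$ | Polynomials that drop out because $\sum q_i=0$ |
|---|---|---|
| $qq'$ | $\beta-\xi$ | degrees 0 and 1 |
| $Pq'$, $qP'$ | $\beta+1-\xi$ | degree 0 |
| $PP'$ | $\beta+2-\xi$ | none |

The drift and the damping have $\gamma\in\{2-\xi,3-\xi,\dots\}$. Therefore

$$-\mathcal L_N=D(X)M+\sum_\gamma\mathcal L^{(\gamma)},\qquad\gamma\in\{1,2,\dots\}\cup\{2-\xi,3-\xi,\dots\}.\tag{9}$$

Each $\mathcal L^{(\gamma)}$ contains at most two $X$-derivatives, and every $\gamma$ is at least $\gamma_0=\min(1,2-\xi)>0$. By (8), the principal form of $\mathcal L_N$ is $\bar P\cdot K(X)P+D(X)|q|_y^2$, up to a relative error that vanishes as $r\to0$. For small $r$, then,

$$\sum_{i,j}\bar p_i\cdot C(x_i,x_j)p_j\asymp|P|^2+|q|_y^2.\tag{10}$$

*Step 2: analyticity in the center of mass.* Fix $X_0$ and a small box $\mathcal Q=\{|X-X_0|<\rho,\ r<\rho\}$. Let $\mathcal H$ be the completion of the smooth functions in the norm with square

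$$\int_{\mathcal Q}\big(|u|^2+|\nabla_Xu|^2+|\nabla_yu|_y^2\big).$$

Let $\mathcal H_0$ be the closure of those with compact support.

Test (3) against $\eta^2F_N^\kappa$, where $\eta$ is a cutoff equal to 1 on $\mathcal Q$. By (10), this bounds $F_N^\kappa$ in $\mathcal H$ uniformly in $\kappa$. Hence $F_N\in\mathcal H$, and $\mathcal L_NF_N=h_N$ holds against test functions in $\mathcal H_0$. The form of $\mathcal L_N$ is bounded on $\mathcal H$. It is coercive on $\mathcal H_0$, because $\lambda>0$ and the drift is antisymmetric.

We show by induction on $N$ that, on a smaller box,

$$\|\partial_X^\alpha F_N\|_{\mathcal H}\le c^{|\alpha|+1}\alpha!\,.\tag{11}$$

The lower orders give the same bound for $h_N$ in $L^2(\mathcal Q)$, after shrinking $\rho$. We use Angenent's parameter trick [17]. Take $\chi\in C_c^\infty(\mathcal Q)$ equal to 1 on the half-size box, and set

$$\Theta_\tau(X,y)=(X+\tau\chi(X,y),\,y).$$

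For small real $\tau$ this diffeomorphism preserves $\mathcal H$ and $\mathcal H_0$, and $F_N\circ\Theta_\tau-F_N\in\mathcal H_0$.

Pull the equation back by $\Theta_\tau$. The coefficients are then evaluated at $X+\tau\chi$, and the gradients are replaced by

$$\tilde P=(I+\nabla_X\chi\otimes\tau)^{-1}P,\qquad\tilde q=q-(\tau\cdot\tilde P)\nabla_y\chi .$$

By (7) and (8), the pulled-back forms extend to a holomorphic family of bounded forms on $\mathcal H$ for small complex $\tau$. They remain coercive on $\mathcal H_0$. The source $h_N\circ\Theta_\tau=\sum_\alpha(\tau\chi)^\alpha\partial_X^\alpha h_N/\alpha!$ is holomorphic in $\tau$ with values in $L^2$.

By the Lax–Milgram theorem, the pulled-back problem has a unique solution in $F_N+\mathcal H_0$, and this solution is holomorphic in $\tau$. For real $\tau$ it is $F_N\circ\Theta_\tau$, which equals $F_N(X+\tau,y)$ on the half-size box. Cauchy's estimates now give (11).

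Sobolev embedding in $X$ shows that $X\mapsto F_N(X,\cdot)$ is holomorphic on a complex neighborhood $\mathcal O$ of $X_0$. Its values have finite energy $\int(|u|^2+|\nabla_yu|_y^2)\,dy$ on a ball. The equation therefore holds in $y$ for each $X\in\mathcal O$.

*Step 3: the zero modes.* Let $N\ge2$. On the unit sphere of $V$, let $H$ be the completion of the smooth functions under $\|u\|_H^2=\int(|u|^2+|\nabla_\omega u|_\omega^2)$. Put $\|u\|_\sigma^2=\|u\|_H^2+|\sigma|^2\|u\|_{L^2}^2$. Define $M(\sigma):H\to H^*$ by $M(r^\sigma u)=r^{\sigma+\xi-2}M(\sigma)u$. Explicitly,

$$-\langle M(\sigma)u,u'\rangle=\int m_\omega\big(\sigma u\,\omega+\nabla_\omega u,\ \sigma'u'\omega+\nabla_\omega u'\big),\qquad\sigma'=2-\xi-n-\bar\sigma,$$

where $m_\omega$ is antilinear in its second argument.

**Lemma 2.** *The inverse $M(\sigma)^{-1}$ is meromorphic, with principal parts of finite rank. Each vertical strip contains finitely many poles. For large $|\sigma|$ in the strip, the inverse is uniformly bounded from the dual of $\|\cdot\|_\sigma$ to $\|\cdot\|_\sigma$.*

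*Proof.* Put $q=\sigma u\omega+\nabla_\omega u$. Lemma 1 with $g(a)=a$ gives $|\sigma u|=|q\cdot\omega|\lesssim|q|_\omega$. Hence

$$|q|_\omega\asymp|\sigma u|+|\nabla_\omega u|_\omega .$$

The difference $\sigma'-\sigma=2-\xi-n-2\operatorname{Re}\sigma$ is bounded in a strip. So $-\operatorname{Re}\langle M(\sigma)u,u\rangle\gtrsim\|u\|_\sigma^2$ for large $|\sigma|$ in the strip, which gives the bound on the inverse.

Next we show that the embedding $H\subset L^2$ is compact. Extend $u$ with degree zero to a shell, multiply by a cutoff, and regard the result as a function of $x_i\in\mathbb R^3$ with the other points fixed. By (7) we control $\delta_i^{\xi/2}\nabla_iu$ in $L^2$. Since $\xi<2$, we can choose $6/5<t<6/(3+\xi)$.

Hölder's inequality then controls $\nabla_iu$ in $L^t(\mathbb R^3)$, uniformly in the other points. Sobolev's inequality controls $u$ in $L^{3t/(3-t)}$, and this exponent exceeds 2. Integrating over the other points, we find that the squared $L^2$ norm of $u$ on $\{\delta_i<\epsilon\}$ is at most a positive power of $\epsilon$ times $\|u\|_H^2$. Away from these sets Rellich's theorem applies.

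Every term of $M(\sigma)-M(\sigma_0)$ contains an undifferentiated $u$ or $u'$, so this difference is compact. The analytic Fredholm theorem completes the proof. ∎

Let $Z_N$ be the set of poles with $\operatorname{Re}\sigma\ge0$, and put $Z_1=\{0\}$. These are the zero-mode exponents of the homogeneous isotropic model. The list in Theorem 1 is

$$E_N=\{\sigma+l+l'(2-\xi):\ \sigma\in Z_1\cup\dots\cup Z_N,\ \ l,l'=0,1,2,\dots\}.\tag{12}$$

*Step 4: expansion of the correlations.* Let $W_s$ be the space of functions with

$$\int_0^\infty r^{-2s}\big(\|u\|_H^2+\|r\partial_ru\|_{L^2}^2\big)\frac{dr}r<\infty .$$

Let $W_s^-$ be the dual of $W_{2-\xi-n-s}$. Then $M:W_s\to W_s^-$ is bounded. Fix a radial cutoff $\chi(r)$ equal to 1 near the origin and supported in the ball of Step 2.

We use Kondrat'ev's theorem [15] in the following form. Suppose that $u\in W_s$ has bounded support. Suppose also that $Mu$ is a finite sum of terms $\chi r^{\sigma+\xi-2}(\ln r)^kg(\omega)$, with $g\in H^*$, plus an element of $W^-_{s'}$, where $s'>s$. Assume that no such $\sigma$ and no pole lies on the lines $\operatorname{Re}\sigma=s,s'$. Then $u$ is a finite sum of terms $\chi r^\sigma(\ln r)^ku_{\sigma k}(\omega)$, with $u_{\sigma k}\in H$, plus an element of $W_{s'}$. The exponents are among the given ones and the poles between the two lines. All the pieces depend linearly and continuously on the data.

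Indeed, the Mellin transform in $r$ turns $M$ into $M(\sigma)$. By Plancherel's theorem it identifies $W_s$ and $W_s^-$ with $L^2$ spaces on the line $\operatorname{Re}\sigma=s$, for the norm $\|\cdot\|_\sigma$ and its dual. Lemma 2 allows the inversion contour to be moved to $\operatorname{Re}\sigma=s'$, and the residues give the finite sum.

We claim that, for every $s\notin\operatorname{Re}E_N$,

$$\chi F_N=\chi\sum_{\sigma\in E_N,\ \operatorname{Re}\sigma<s}\ \sum_kr^\sigma(\ln r)^k\,u_{\sigma k}(X,\omega)+w_s .\tag{13}$$

Here $u_{\sigma k}$ and $w_s$ are holomorphic on $\mathcal O$, with values in $H$ and $W_s$ respectively.

First we record a consequence. Taylor expansion of the $u_{\sigma k}$ in the center of mass turns (13) into

$$F_N(X+Rx_1,\dots,X+Rx_N)=\sum_{\operatorname{Re}\sigma<s}\sum_kR^\sigma(\ln R)^k\,G_{\sigma k}(X;x)+O(R^s).\tag{14}$$

This holds for $s>0$ in $L^2(dx)$ on bounded sets, locally uniformly on $\mathcal O$. The $G_{\sigma k}$ are homogeneous in $x$ up to logarithms, and the exponents still lie in $E_N$.

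We prove (13) by induction on $N$. For $N=1$ there are no relative coordinates, and (14) is the Taylor series of the analytic function $F_1$. For $N\ge2$, any $N-1$ of the $y_i$ are free coordinates on $V$. So (14) at the lower orders expands $h_N$ to arbitrary accuracy, in mean square on dyadic shells. A term of $h_N$ of degree $\sigma$ has the form required by Kondrat'ev's theorem, with exponent $\sigma+2-\xi\in E_N$.

By Step 2, $\chi F_N\in W_s$ for $s\le-n/2$, which starts a second induction, on $s$. Suppose that (13) holds for some $s$, and write

$$D(X)\,M(\chi F_N)=-\chi\sum_\gamma\mathcal L^{(\gamma)}F_N-\chi h_N+D(X)[M,\chi]F_N .$$

The commutator is supported away from $r=0$ and lies in every $W^-_{s'}$. Apply (8) on dyadic shells. It shows that the part of (9) of order $\gamma$ and higher maps holomorphic $W_s$-valued functions to holomorphic $W^-_{s+\gamma}$-valued ones. The $X$-derivatives cost nothing, since they preserve holomorphy on $\mathcal O$.

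The right side is therefore a finite sum of terms with exponents in $E_N$, plus a remainder in $W^-_{s'}$ for any $s'<s+\gamma_0$. Dividing by $D(X)$ and applying Kondrat'ev's theorem advances (13) from $s$ to $s'$. Poles with $\operatorname{Re}\sigma<0$ do not contribute. Their amplitudes vanish for real $X$ because $F_N$ is bounded, and hence vanish on $\mathcal O$. Since $\gamma_0>0$, the claim follows.

The same induction controls the angular content. The operators $\mathcal L^{(\gamma)}$ of a given order, and the Taylor terms of the sources, are built from fixed finite-dimensional representations of SO(3). The Laurent coefficients of $M(\sigma)^{-1}$ commute with rotations, and the singular ones have finite rank. Thus each $G_{\sigma k}(X;\cdot)$ lies in a finite-dimensional rotation-invariant space that depends only on $\xi$, $N$ and $\sigma$.

*Step 5: removing the coarse graining.* The structure function involves coinciding points, where an $L^2$ expansion gives no direct information. Let $S_\epsilon$ be the quantity in (4) before the limit $\ell\to0$, with $\ell=\epsilon R$. It is the integral of (14) against a test function of $L^2$ norm $\lesssim\epsilon^{-\mu}$, where $\mu=3N/2$. Hence

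$$S_\epsilon=\sum_{\operatorname{Re}\sigma<s}\sum_ka^\epsilon_{\sigma k}(X,\hat R)R^\sigma\ln^kR+O(\epsilon^{-\mu}R^s).\tag{15}$$

The amplitudes are holomorphic in $X$ and $O(\epsilon^{-\mu})$. The test function rotates with $\hat R$, so they contain only harmonics with $j\le J(\sigma)$. What matters below is that $\mu$ does not depend on $s$.

For $N=2$, Eq. (18) below shows that the only exponent with zero real part is $\sigma=0$, and that it belongs to a constant mode without logarithms. So (14) gives, for some $\alpha>0$,

$$F_2(X+\ell x_1,X+\ell x_2)=F^0(X)+O(\ell^{2\alpha}).$$

It follows that $\lim_{\kappa\to0}\langle(\theta_\ell-\theta_{\ell'})^2\rangle\lesssim\ell^{2\alpha}$ for $\ell/2\le\ell'\le\ell$. All moments of $\theta_\ell$ are bounded, so the Cauchy–Schwarz inequality gives, for real $X$,

$$|S_\epsilon-S_{\epsilon'}|\lesssim\epsilon^\alpha,\qquad\epsilon/2\le\epsilon'\le\epsilon .\tag{16}$$

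The limit (4) therefore exists, and $|S^{(N)}-S_\epsilon|\lesssim\epsilon^\alpha$.

Fix $\sigma$. Choose $\beta>0$ with $\beta\operatorname{Re}\sigma\le\alpha/4$, and then $s>\operatorname{Re}\sigma$ with $\beta s\ge\mu+\alpha$. Subtract (15) at $\epsilon$ and at $\epsilon/2$, and let $R$ range over $[\epsilon^\beta,2\epsilon^\beta]$. By (16), the difference of the finite sums is $O(\epsilon^\alpha)$ there. The functions $t^\sigma\ln^kt$ are linearly independent on $[1,2]$. Hence, for some integer $k'$,

$$|a^\epsilon_{\sigma k}-a^{\epsilon/2}_{\sigma k}|\lesssim\epsilon^{\alpha-\beta\operatorname{Re}\sigma}|\ln\epsilon|^{k'}\lesssim\epsilon^{\alpha/2}$$

for real $X$.

For complex $X$ the same difference is $O(\epsilon^{-\mu})$. Apply the two-constants theorem on half-discs whose diameters are real segments. It gives the bound $O(\epsilon^{\alpha/4})$ in a thinner complex neighborhood, where the harmonic measure of the diameter is close to 1. Along dyadic $\epsilon$ the amplitudes thus converge to holomorphic limits $a_{\sigma k}$, with error $O(\epsilon^{\alpha/2})$ at real points.

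To obtain (5) with remainder $O(R^{s_0})$, take a dyadic $\epsilon\asymp R^L$ with $L\alpha/2\ge s_0+1$, and use (15) with $s>s_0+L\mu$. Every error, and every term with $\operatorname{Re}\sigma>s_0$, is then $O(R^{s_0})$. The amplitudes are unique, so the local constructions agree throughout $\Omega$. This proves Theorem 1. ∎

The second result is the invariance proposed in [1].

**Theorem 2.** *For all admissible data, every $N$ and every $(j,m)$, there is a number $\zeta^{(N)}_{jm}\in\operatorname{Re}E_N\cup\{\infty\}$ such that*

$$\zeta^{(N)}_{jm}(X)=\zeta^{(N)}_{jm}\tag{17}$$

*outside the zero set of a real-analytic function that is not identically zero. On that set the local exponent can only be larger. If the statistics are invariant under horizontal translations, (17) holds at all heights except isolated ones. Moreover:*

*(a) $\zeta^{(N)}_{jm}\to\infty$ as $j\to\infty$, uniformly in $m$ and in the flow.*

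*(b) For even $N$, $\zeta^{(N)}_{jm}(X)\ge\zeta^{(N)}_{00}(X)$ everywhere.*

*(c) Let $C=\sum\mu_lC_l$ and $\Phi=\sum\nu_l\Phi_l$ be finite mixtures of admissible covariances. Then $\zeta^{(N)}_{jm}$ is the same for all positive $(\mu_l,\nu_l,\lambda)$ outside a proper analytic subset.*

*Proof.* Project (5) on $Y_{jm}$. By linear independence, the local exponent is the least $\operatorname{Re}\sigma$ whose amplitude is nonzero at $X$. Let $\zeta^{(N)}_{jm}$ be the least $\operatorname{Re}\sigma$ whose amplitude is not identically zero, or $\infty$ if there is none. That amplitude is analytic on the connected set $\Omega$, and (17) holds wherever it does not vanish. With horizontal invariance it depends on $z$ alone, so its zeros are isolated.

For (a), a sector with $j>\max\{J(\sigma):\operatorname{Re}\sigma<s\}$ has exponent at least $s$. For (b), positivity of $S^{(N)}$ gives $|S^{(N)}_{jm}|\le\sqrt{2j+1}\,S^{(N)}_{00}$.

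For (c), let the parameters be complex with positive real parts. The form in (3) remains coercive, and $\|F_N^\kappa\|_{L^2}\le\|h_N\|_{L^2}/(N\operatorname{Re}\lambda)$. So $F^\kappa_N$ is holomorphic in the parameters and locally bounded uniformly in $\kappa$. By Montel's theorem we may take one subsequence for all parameter values. Steps 2–5 then apply with the parameters as extra holomorphic variables beside $X$, on which no derivative acts. The maximum principle and (16) are needed only at real values. The amplitudes are thus jointly analytic, and the first paragraph applies again. ∎

Exceptional heights do occur. In a channel that is symmetric about its midplane, all components with $j+m$ odd vanish at $z=0$, as noted in [1]. Theorem 2 shows that cancellations at isolated heights are the only way for an exponent to vary. A continuous drift of the asymptotic exponents with the distance from the wall is impossible.

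Finally we compute the leading exponents at second order. From here on $\mathbf r=x_1-x_2=2\mathbf R$ replaces $y$. Then $M=2d_{ab}\partial_a\partial_b$, and [8]

$$M(r^\sigma Y_{jm})=2P_j(\sigma)\,r^{\sigma+\xi-2}Y_{jm},\qquad P_j(\sigma)=\sigma(\sigma+1+\xi)-(1+\tfrac\xi2)\,j(j+1).\tag{18}$$

Each $P_j$ has one negative root and one simple root $\sigma_j\ge0$, which increases with $j$. We have $\sigma_0=0$, and $\sigma_2>2$ because $P_2(2)=-\xi$.

The function $F^0$ of Step 5 is the mean square of $\theta$. The anomalous dissipation is the residual in its budget,

$$\mathcal E(X)=h_2(X,X)-\Gamma(X),\qquad\Gamma=(-\nabla\cdot K\nabla+U\cdot\nabla+2\lambda)F^0 .$$

**Theorem 3.** *Let the statistics be invariant under horizontal translations, with $U=U(z)e_1$, and let the random forcing not be spatially uniform. Then $\mathcal E(z)$ is analytic and not identically zero, and*

$$S^{(2)}=b(z)\,r^{2-\xi}+o(r^{2-\xi}),\qquad b=\frac{\mathcal E}{3(2-\xi)D}.$$

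*If in addition $\xi=4/3$ and $C$ is invariant under quarter turns about $e_3$, then*

$$S^{(2)}=b\,r^{2/3}+\Big[\phi_1-\frac{3}{46}\frac{bU'}{D}\,\hat r_1\hat r_3\Big]r^{4/3}+\Big[\phi_2-\frac{3}{2576}\frac{bU'^2}{D^2}(\hat r_1^2-\hat r_2^2)\Big]r^2+o(r^2).\tag{19}$$

*Here $\phi_1(z,\hat r)$ contains only harmonics with $m\equiv0\pmod4$, and $\phi_2(z,\hat r)$ has no $(2,\pm2)$ component. Wherever $\mathcal EU'\ne0$, therefore,*

$$\zeta^{(2)}_{00}=2/3,\qquad\zeta^{(2)}_{2,\pm1}=4/3,\qquad\zeta^{(2)}_{2,\pm2}=2 .$$

*Proof.* Almost everywhere, $S^{(2)}=F^0(x_1)+F^0(x_2)-2F_2$. By incompressibility, $\mathcal L_2$ maps $F^0(x_i)$ to $\Gamma(x_i)$. Hence

$$-\mathcal L_2S^{(2)}=2h_2-\Gamma(x_1)-\Gamma(x_2)=2\mathcal E(z)+O(r^2),\tag{20}$$

and the right side is analytic and even in $\mathbf r$. We insert (13) and (9) and match powers. The function $S^{(2)}$ is even and has no constant term, so no zero mode can appear below $\sigma_2>2$. The $O(r^2)$ source first acts at order $4-\xi>2$. The leading balance is $2DP_0(2-\xi)\,b=2\mathcal E$, which gives $b$.

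If $\mathcal E\equiv0$, this matching gives $S^{(2)}=o(r^2)$ locally uniformly. The triangle inequality for $\sqrt{S^{(2)}}$ then forces $S^{(2)}\equiv0$, so $F_1$ is constant. By (20), $\Phi(x,x')$ is a function of $x$ plus a function of $x'$. Thus $\Phi(x,x)+\Phi(x',x')-2\Phi(x,x')=0$, which means that the forcing is uniform, contrary to assumption.

Now take $\xi=4/3$. The terms of (9) with $\gamma=1$ are odd under $\mathbf r\to-\mathbf r$. They cancel, because $\mathcal L_2$ is symmetric under this exchange. The only other order that matters up to $r^2$ is $\gamma=2/3$. On functions of $(z,\mathbf r)$ it is

$$\mathcal L^{(2/3)}=T-U'(z)\,r_3\,\partial_{r_1},$$

where $T$ comes from $A$ and $\lambda$. The operator $T$ commutes with quarter turns, so it preserves $m$ modulo 4. The shear term changes $m$ by $\pm1$. The terms $S_\sigma$ of the expansion satisfy

$$DMS_{4/3}=-\mathcal L^{(2/3)}S_{2/3},\qquad DMS_2=-\mathcal L^{(2/3)}S_{4/3}.$$

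No $P_j$ vanishes at $4/3$ or at $2$, so no logarithms arise.

In the first equation $T$ produces $\phi_1$, and the shear term gives the source $\frac23bU'r^{2/3}\hat r_1\hat r_3$. Since $P_2(4/3)=-46/9$, the coefficient of $r^{4/3}\hat r_1\hat r_3$ is $c=-3bU'/(46D)$.

In the second equation, a source with $m=\pm2$ can come only from the shear acting on that term:

$$U'r_3\partial_{r_1}\big(c\,r^{4/3}\hat r_1\hat r_3\big)=cU'r^{4/3}\big(\hat r_3^2-\tfrac23\hat r_1^2\hat r_3^2\big).$$

The $m=\pm2$ part of the last bracket is $-\frac13(\hat r_1^2-\hat r_2^2)\hat r_3^2$. Its $j=2$ projection is $-\frac1{21}(\hat r_1^2-\hat r_2^2)$. Since $P_2(2)=-4/3$, the resulting coefficient is $cU'/(56D)$, which proves (19). ∎

The example given after Eq. (2), on a square cell, has the symmetry required for (19). Jensen's inequality also gives $\zeta^{(N)}_{00}\le N(2-\xi)/2$ for even $N$ under the general hypotheses of Theorem 3. These exponents are therefore finite at every even order.

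The exponent $2-\xi$ is Kraichnan's [3]. The value $4/3$ is Lumley's dimensional prediction [18], observed for the velocity in [1]. Uniform shear in the Kraichnan model was studied in [19]. Theorem 3 establishes these exponents between walls, with explicit local amplitudes.

It also shows that independence of $m$, which was expected in [1], can fail. The zero modes are degenerate in $m$, but the shear reaches $m=\pm1$ at first order and $m=\pm2$ only at second order. We do not claim that this explains the $m$ dependence noticed in the simulations of [1].

In summary, we have proved three statements for a scalar in an inhomogeneous, anisotropic Kraichnan flow. (i) Structure functions of every order have complete expansions, with exponents in a discrete list determined by the homogeneous isotropic model. (ii) In every sector the exponent is independent of the distance from the wall, apart from isolated heights. It is also generically independent of the intensities of stirring and forcing, and it grows without bound with $j$. (iii) At second order the isotropic exponent is $2-\xi$, and for $\xi=4/3$ the mean shear produces the exponent $4/3$ in the sectors $(2,\pm1)$.

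For $N\ge3$ we have not determined which member of $E_N$ leads in a given sector. In particular, we have not shown that the isotropic exponent equals the one realized in a homogeneous flow, or that the inequality in Theorem 2(b) is strict. The isotropy of the leading singularity in (2) is presumably essential, since exponents depend on the anisotropy when it persists at all scales [20]. Within that assumption, walls and shear act on the amplitudes alone. Once an amplitude is nonzero somewhere, its power law is present at almost every point of the flow.

**References**

[1] I. Arad, L. Biferale, I. Mazzitelli and I. Procaccia, Phys. Rev. Lett. **82**, 5040 (1999).

[2] I. Arad, V. S. L'vov and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[3] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968); Phys. Rev. Lett. **72**, 1016 (1994).

[4] G. Falkovich, K. Gawędzki and M. Vergassola, Rev. Mod. Phys. **73**, 913 (2001).

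[5] S. Kurien and K. R. Sreenivasan, Phys. Rev. E **62**, 2206 (2000); L. Biferale, D. Lohse, I. Mazzitelli and F. Toschi, arXiv:nlin/0006031; K. P. Iyer, F. Bonaccorso, L. Biferale and F. Toschi, Phys. Rev. Fluids **2**, 052602 (2017).

[6] L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

[7] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[8] A. L. Fairhall, O. Gat, V. S. L'vov and I. Procaccia, arXiv:chao-dyn/9504010.

[9] N. V. Antonov, Phys. Rev. E **60**, 6691 (1999); I. Arad, V. S. L'vov, E. Podivilov and I. Procaccia, arXiv:chao-dyn/9907017.

[10] D. Bernard, K. Gawędzki and A. Kupiainen, J. Stat. Phys. **90**, 519 (1998).

[11] G. L. Eyink and J. Xin, mp_arc 96-194; V. Hakulinen, arXiv:math-ph/0210001.

[12] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[13] M. Martins Afonso and M. Sbragaglia, arXiv:nlin/0411008.

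[14] A. Celani, M. Martins Afonso and A. Mazzino, arXiv:nlin/0703047.

[15] V. A. Kondrat'ev, Trans. Moscow Math. Soc. **16**, 227 (1967); V. Kozlov and V. Maz'ya, *Differential Equations with Operator Coefficients* (Springer, 1999).

[16] R. Mazzeo, Commun. Partial Differ. Equ. **16**, 1615 (1991).

[17] S. B. Angenent, Proc. Roy. Soc. Edinburgh A **115**, 91 (1990).

[18] J. L. Lumley, Phys. Fluids **10**, 855 (1967).

[19] A. Celani, M. Cencini, M. Vergassola, E. Villermaux and D. Vincenzi, arXiv:nlin/0410007.

[20] L. Ts. Adzhemyan, N. V. Antonov, M. Hnatich and S. V. Novikov, arXiv:nlin/0005067.
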